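\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\per}{\mathrm{per}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\id}{\mathrm{id}}

\title{On the maximum number of parameterized squares in a finite word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{parameterized square} is a word $uv$ in which $v$ is obtained from the
non-empty word $u$ by a one-to-one renaming of letters. We prove that the maximum
number of different parameterized square factors in a word of length
$n\ge\sigma!$ over $\sigma$ letters is
$(\frac14+o(1))\sqrt{\sigma\ln\sigma}\,g(\sigma)\,n$ as $\sigma\to\infty$, where
$g(\sigma)=e^{(1+o(1))\sqrt{\sigma\ln\sigma}}$ is the largest order of a
permutation of $\sigma$ letters. We also determine this maximum up to a constant
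factor for all $n\ge(\sigma+5)g(\sigma)$. The previous upper bound was
$\sigma\cdot\sigma!\cdot n$. Our main tool is a weighted form of the counting of
circuits in Rauzy graphs that Li, Pachocki and Radoszewski (2022) applied to
$k$-powers.
\end{abstract}

\section{Introduction}

Two words $u$ and $v$ over an alphabet of size $\sigma$ \emph{match}, written
$u\approx v$, if $v=\pi(u)$ for a permutation $\pi$ of the alphabet. This
relation is the basis of Baker's parameterized pattern matching~\cite{Baker}. A
\emph{parameterized square}, or \emph{p-square}, is a non-empty word $uv$ with
$u\approx v$. Let $P(w)$ be the number of p-square factors of $w$ that are
different as words, and let $P(n,\sigma)$ be the maximum of $P(w)$ over the words
of length $n$ over $\sigma$ letters.

For ordinary squares the alphabet hardly matters: the maximum lies between
$n-o(n)$ and $n$, by results of Fraenkel and Simpson~\cite{FS} and of Brlek and
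Li~\cite{BL}. The study of $P(n,\sigma)$ was begun by Kociumaka, Radoszewski,
Rytter and Wale\'n~\cite{KRRW}, who proved that
$$P(n,\sigma)\le 2(\sigma!)^2\,n.$$
Two neighbouring problems from their paper have since been solved. The maximum
number of different order-preserving squares is $\Theta(\sigma n)$~\cite{GGL}.
Hamai et al.~\cite{Hamai} showed that a word has fewer than $\sigma n$ pairwise
non-matching p-squares, and that this order is tight. Their theorem gives
$$P(n,\sigma)\le\sigma\cdot\sigma!\cdot n$$
(see also~\cite{NRW}), which is the best bound that we know of. To our knowledge,
it was open even whether the true dependence on $\sigma$ is linear, as it is in
the two neighbouring problems.

We show that it is neither polynomial nor exponential, and we find it
asymptotically. Let $g(\sigma)$ be \emph{Landau's function}, the largest order of
a permutation of $\sigma$ letters. Landau~\cite{Landau} proved that
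\begin{equation}\label{eq:landau}
\ln g(\sigma)=(1+o(1))\sqrt{\sigma\ln\sigma}.
\end{equation}
Throughout the paper, $o(1)$ refers to $\sigma\to\infty$ and is uniform in $n$.

\begin{theorem}\label{th:main}
For $n\ge\sigma!$ we have
$$P(n,\sigma)=\left(\tfrac14+o(1)\right)\sqrt{\sigma\ln\sigma}\;g(\sigma)\,n.$$
\end{theorem}

This is a special case of the next result, which covers shorter words as well.

\begin{theorem}\label{th:main2}
For $\sigma\ge2$ and $n\ge1$, let $\Lambda=\ln\min(n,\sigma!)/\ln g(\sigma)$. Then
$$\left(\tfrac14-o(1)\right)(\Lambda-2)\,g(\sigma)\,n\le P(n,\sigma)\le
\left(\tfrac14+o(1)\right)(\Lambda+3)\,g(\sigma)\,n.$$
Moreover, $P(n,\sigma)=\Theta(\Lambda\,g(\sigma)\,n)$, with absolute constants,
whenever $n\ge(\sigma+5)g(\sigma)$.
\end{theorem}

The upper bound builds on the method of Li, Pachocki and
Radoszewski~\cite{LPR}. They group powers into classes according to their roots,
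assign to each class circuits in Rauzy graphs of consecutive orders, and apply
the bound of Brlek and Li~\cite{BL} on the number of such circuits. We use this
scheme both for words and for words up to renaming. In the second case one vertex
stands for as many as $\sigma!$ words. To avoid losing this factor, we prove a
circuit bound that takes numbers of occurrences into account. The lower bound
comes from a nested construction with random permutations of order $g(\sigma)$.

\section{Preliminaries}

We fix an alphabet $\Sigma$ of size $\sigma\ge2$ and write $g=g(\sigma)$.
Positions in a finite word $w$ are numbered from $0$, and $w[i,j)$ is the factor
$w[i]\cdots w[j-1]$. A \emph{renaming} of a word is its image under a permutation
of $\Sigma$.

A positive integer $t$ is a \emph{p-period} of a finite or bi-infinite word $x$
if there is a permutation $\pi$ such that $x[i+t]=\pi(x[i])$ whenever both sides
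are defined. A bi-infinite word with a p-period is called \emph{twisted}. A
finite word $x$ with a p-period $t\le|x|$ extends to a twisted word $y$ with the
same p-period: put $y[i+jt]=\pi^j(x[i])$ for $0\le i<t$ and $j\in\mathbb Z$.

Let $y$ be twisted. The integers $d$ such that the shift of $y$ by $d$ is a
renaming of $y$ form a subgroup of $\mathbb Z$. Hence all p-periods of $y$ are
multiples of the least one, which we denote by $\per(y)$. Since every permutation
has order at most $g$, the word $y$ has an ordinary period of at most
$g\cdot\per(y)$. The \emph{class} $[y]$ is the set of all renamings of all shifts
of $y$.

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{l:fw}
A word of length at least $t+t'$ with ordinary periods $t$ and $t'$ has the
period $\gcd(t,t')$.
\end{lemma}

Versions of this lemma for p-periods appear in~\cite{AG,Hamai,IHYS}. We need the
following form. Its proof uses Baker's encoding~\cite{Baker} of a letter by the
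distance to its previous occurrence.

\begin{lemma}\label{l:unique}
If twisted words $y$ and $y'$ agree on $(\sigma+2)\max(\per(y),\per(y'))$
consecutive positions, then $y=y'$.
\end{lemma}

\begin{proof}
Let $t=\per(y)$, $t'=\per(y')$ and $m=\max(t,t')$, and suppose that the words
agree on $[0,(\sigma+2)m)$. A cycle of a permutation has length at most $\sigma$,
so every letter of $y$ occurs in every window of length $\sigma m$. Thus the least
$d(i)>0$ with $y[i-d(i)]=y[i]$ is at most $\sigma m$. The sequence $d$ has period
$t$. Define $d'$ from $y'$ in the same way.

The sequences $d$ and $d'$ agree on the $2m\ge t+t'$ positions of
$[\sigma m,(\sigma+2)m)$. By Lemma~\ref{l:fw} this common part has period
$\gcd(t,t')$, and both sequences are its periodic continuation. So $d=d'$, and
therefore $y[i]=y[j]$ if and only if $y'[i]=y'[j]$. For any $i$, choose
$j\in[0,\sigma m)$ with $y[i]=y[j]$. Then $y'[i]=y'[j]=y[j]=y[i]$.
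\qed\end{proof}

\section{Weighted Rauzy graphs of a finite word}

Let $w$ be a word of length $n$, and let $\sim$ be one of the relations $=$ and
$\approx$. For $1\le l\le n$, the \emph{Rauzy graph} $\Gamma^\sim_l(w)$ has as
vertices the $\sim$-classes of factors of length $l$, and as edges the
$\sim$-classes of factors of length $l+1$. An edge leads from the class of its
prefix of length $l$ to the class of its suffix of length $l$. Let
$\Gamma^\sim(w)$ be the disjoint union of these $n$ graphs. The \emph{weight} $f$
of a vertex or an edge is the number of positions of $w$ at which a member of it
starts.

By a \emph{circuit} we mean a directed cycle with no repeated vertex. The
\emph{exit number} of a circuit $C$ is
$$\ex(C)=\sum_{v\text{ vertex of }C}f(v)-\sum_{e\text{ edge of }C}f(e).$$
Reading $w$ from left to right traces a walk in each Rauzy graph, and $\ex(C)$
counts the visits to vertices of $C$ that are not followed by an edge of $C$. The
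last visit is one of them, so $\ex(C)\ge1$.

For equality and $K=1$, the next lemma is the count of Brlek and Li~\cite{BL},
applied to disjoint circuits. The freedom to vary $K$ is what we add.

\begin{lemma}\label{l:weighted}
Let $K\ge1$ be a real number. Let $\mathcal C$ be a family of pairwise
vertex-disjoint circuits in $\Gamma^\sim(w)$ all of whose edges have weight at
least $K$. Then
$$\sum_{C\in\mathcal C}\min(K,\ex(C))\le n.$$
In particular, $\Gamma^\sim(w)$ has at most $n$ pairwise vertex-disjoint circuits.
\end{lemma}

\begin{proof}
Put $\varphi(x)=\min(K,x)$. This function is subadditive on $[0,\infty)$. For a
vertex $v$, let $\delta(v)$ be $1$ if $v$ contains a suffix of $w$, and $0$
otherwise. Then $f(v)=\delta(v)+\sum_e f(e)$, where $e$ ranges over the edges
leaving $v$. Hence
$$b(v):=\delta(v)+\sum_e\varphi(f(e))-\varphi(f(v))\ge0.$$
Let $\Phi_l$ be the sum of $\varphi(f(v))$ over the vertices of
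$\Gamma^\sim_l(w)$, and let $\Phi_{n+1}=0$. The sum of $b(v)$ over the same
vertices is $1+\Phi_{l+1}-\Phi_l$. Adding over $l$ gives
$\sum_v b(v)=n-\Phi_1\le n$.

Now let $v$ lie on $C\in\mathcal C$, and let $e_v$ be the edge of $C$ leaving
$v$. We have $\varphi(f(e_v))=K=\varphi(f(v))$, so these two terms cancel in
$b(v)$. Subadditivity gives $b(v)\ge\varphi(f(v)-f(e_v))$, and then
$\sum_{v\in C}b(v)\ge\varphi(\ex(C))$. The circuits are disjoint, so the
inequality follows. The last assertion is the case $K=1$.
\qed\end{proof}

The circuits that we use come from twisted words.

\begin{lemma}\label{l:circuits}
Let $y$ be twisted, let $t=\per(y)$, and let $l\ge(\sigma+2)t$.
\begin{enumerate}
\item[(a)] The factors $y[i,i+l)$ and $y[j,j+l)$ match if and only if $t$ divides
$j-i$.
\item[(b)] If every factor of $y$ of length $l+1$ matches a factor of $w$, then
the $\approx$-classes of these factors are the edges of a circuit $C(y,l)$ with
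$t$ vertices in $\Gamma^\approx_l(w)$. Two such circuits $C(y,l)$ and $C(y',l)$
are vertex-disjoint unless $[y]=[y']$.
\item[(c)] If every factor of $y$ of length $l+1$ is a factor of $w$, then these
factors are the edges of a circuit $D(y,l)$ in $\Gamma^=_l(w)$. Two such circuits
$D(y,l)$ and $D(y',l)$ are vertex-disjoint unless $y'$ is a shift of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the two factors in (a) match, then the shift of $y$ by $j-i$ agrees with a
renaming of $y$ on $l$ consecutive positions. By Lemma~\ref{l:unique} it equals
this renaming, so $t$ divides $j-i$. The converse is clear. Thus $y$ traces a
closed walk through $t$ different vertices, which is the circuit in (b). If
$C(y,l)$ and $C(y',l)$ share a vertex, then a member of $[y']$ agrees with $y$ on
$l$ consecutive positions, and so equals $y$. Part (c) is proved in the same way,
without renamings and with the least ordinary period of $y$ in place of $t$.
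\qed\end{proof}

\begin{example}
Let $\sigma=5$, so that $g=6$. The permutation
$(\mathtt a\,\mathtt b)(\mathtt c\,\mathtt d\,\mathtt e)$ and the word
$\mathtt{ac}$ generate the twisted word
$$y=\cdots\mathtt{ac\,bd\,ae\,bc\,ad\,be\;ac\,bd\,ae\,bc\,ad\,be}\cdots$$
with $\per(y)=2$. If $w$ is a long factor of $y$, then $C(y,l)$ has $2$ vertices
and $D(y,l)$ has $12$. When $4$ divides $l$, all $12$ vertices of $D(y,l)$ are
p-squares. So on average a circuit $D(y,l)$ carries $3=g/2$ different p-squares.
\end{example}

\section{Upper bound for $P(n,\sigma)$}

Let $w$ be a word of length $n$, put $S=\min(n,\sigma!)$, and fix an integer
$M\ge\sigma+4$. Note that at most $S$ different factors of $w$ match any given
word. A p-square $x$ is \emph{regular} if it has a p-period of at most
$|x|/(2M)$, and \emph{irregular} otherwise.

A regular p-square $x$ extends to a twisted word $y$ with
$t=\per(y)\le|x|/(2M)$. This extension is unique by Lemma~\ref{l:unique}, and we
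say that $x$ is \emph{in the class} $[y]$. The two halves of $x$ match and have
length at least $Mt$. So Lemma~\ref{l:circuits}(a) gives
\begin{equation}\label{eq:length}
|x|=2jt\quad\text{for an integer }j\ge M.
\end{equation}

A \emph{run} of the class $[y]$ is an interval of at least $(\sigma+2)t$
positions of $w$ which, for some $y'\in[y]$, is a maximal interval on which $w$
agrees with $y'$. By Lemma~\ref{l:unique}, an occurrence in $w$ of a factor of a
member of $[y]$ lies in exactly one run of $[y]$, provided that its length is at
least $(\sigma+2)t$. We call a regular p-square factor $x$ \emph{closed} if it
occurs in a run of its class of length at least $|x|+gt$, and \emph{open}
otherwise.

We count the three kinds of p-squares separately. Closed ones are assigned to
circuits of $\Gamma^=(w)$. Open ones, which give the main term, are assigned to
circuits of $\Gamma^\approx(w)$. Irregular ones are counted by their starting
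positions.

\begin{lemma}\label{l:closed}
The word $w$ has at most $gn/2$ different closed p-square factors.
\end{lemma}

\begin{proof}
Put two closed p-squares in the same group if they have the same length and their
twisted extensions are shifts of each other. Consider a group with extension $y$
and length $2jt$, where $t=\per(y)$. Since $y$ has an ordinary period of at most
$gt$, the group has at most $gt$ members. Also, $w$ contains a factor of $y$ of
length $2jt+gt$, and hence all factors of $y$ of length at most $2jt+1$.

We assign to the group the $2t$ circuits $D(y,l)$ with $2(j-1)t<l\le2jt$. By
\eqref{eq:length} and Lemma~\ref{l:circuits}(c), these circuits exist, and all
the assigned circuits are pairwise vertex-disjoint. By Lemma~\ref{l:weighted}
there are at most $n$ of them, and each accounts for at most $g/2$ p-squares.
\qed\end{proof}

For a class $[y]$ with $t=\per(y)$, let $r_y(l)$ be the number of its runs of
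length at least $l$. We define
$$\kappa_y(j)=\min\bigl(S,r_y(2jt)\bigr),\qquad
W(y)=2t\sum_{j\ge M}\kappa_y(j).$$

\begin{lemma}\label{l:open}
At most $(g/4+1)\,W(y)$ different open p-square factors of $w$ are in the class
$[y]$.
\end{lemma}

\begin{proof}
Let $j_0$ be the least $j\ge M$ with $r_y(2jt)\le S$. If $M\le j<j_0$, then by
Lemma~\ref{l:circuits}(a) the class has at most $tS=t\kappa_y(j)$ p-square
factors of length $2jt$.

For $j\ge j_0$ we count occurrences. A run of length $L$ can contain an open
p-square of this class of length $2jt$ only if $0\le L-2jt<gt$. Suppose that $c$
values $j\ge j_0$ satisfy this condition. Then $c\le g/2+1$. Taken in decreasing
order, these values leave at most $2t,4t,\dots,2ct$ starting positions in the
run. So the run contributes at most
$$c(c+1)t\le(g/2+2)\,t\cdot|\{j\ge j_0:2jt\le L\}|$$
occurrences. The sum over all runs is $(g/2+2)\,t\sum_{j\ge j_0}\kappa_y(j)$.
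Adding the terms with $j<j_0$ proves the lemma.
\qed\end{proof}

\begin{lemma}\label{l:sum}
Summing over all classes, we have
$$\sum_{[y]}W(y)\le\left(1+\frac{\ln S}{\ln M}\right)n.$$
\end{lemma}

\begin{proof}
Consider a pair $([y],j)$ with $j\ge M$ and $\kappa=\kappa_y(j)\ge1$, and let
$t=\per(y)$. We assign to it the $2t$ circuits
$$C(y,l),\qquad(2j-M-2)t<l\le(2j-M)t.$$
Here $l>(M-2)t\ge(\sigma+2)t$. A run of length at least $2jt$ has at least $Mt$
consecutive starting positions of factors of length $l+1$. Hence $C(y,l)$ exists,
and each of its $t$ edges has weight at least $M\kappa$. Each run of length at
least $l$ contains one more occurrence of length $l$ than of length $l+1$, so
$$\ex(C(y,l))=r_y(l)\ge\kappa.$$
By Lemma~\ref{l:circuits}(b), all the assigned circuits are pairwise
vertex-disjoint.

For $K\ge1$, we apply Lemma~\ref{l:weighted} to the circuits of the pairs with
$\kappa\le K\le M\kappa$. This gives
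$$\sum_{\substack{([y],j)\\ \kappa_y(j)\le K\le M\kappa_y(j)}}
2\,\per(y)\,\kappa_y(j)\le n.$$
Now integrate against $dK/K$ over $[1,MS]$. Each pair is counted on an interval
of measure $\ln M$, so $\ln M\cdot\sum_{[y]}W(y)\le n\ln(MS)$.
\qed\end{proof}

It remains to count irregular p-squares. As in~\cite{Hamai,KRRW}, we compare
p-squares of nearly equal lengths that start at the same position.

\begin{lemma}\label{l:local}
For any $L\ge1$, at most $(\sigma+3)M$ irregular p-squares with half-length in
$[L,2L)$ start at a given position of $w$.
\end{lemma}

\begin{proof}
We may assume that the position is $0$. Cut $[L,2L)$ into $M$ intervals of length
$L/M$. Let $H$ be the set of half-lengths of irregular p-square prefixes that lie
in one of these intervals. We show that $|H|\le\sigma+3$. Assume that $|H|\ge2$
and let $h=\min H$, so that $H\subseteq[h,h+h/M]$.

Take $h'\in H$ with $h'>h$. Both $w[h,2h)$ and $w[h',h'+h)$ match $w[0,h)$. So
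$w[h,h'+h)$ has the p-period $h'-h$, and therefore so does $w[0,h)$. Extend
$w[0,h)$ to a twisted word $y$ with $t=\per(y)\le h/M$. The p-square $w[0,2h)$ is
irregular, so there is a first position $\lambda$ with $w[\lambda]\ne y[\lambda]$,
and $h\le\lambda<2h$.

For $c\in H$, choose a permutation $\tau_c$ with $w[c,2c)=\tau_c(w[0,c))$, and
put $y_c[i]=\tau_c(y[i-c])$. The word $y_c$ agrees with $w$ on
$[c,c+\min(c,\lambda))$. Thus $y_c$ and $y_h$ agree on $[c,2h)$, which has length
at least $(M-1)h/M\ge(\sigma+2)t$. By Lemma~\ref{l:unique} we get $y_c=y_h$. In
particular, $t$ divides $c-h$.

The words $y$ and $y_h$ agree on $[h,\lambda)$ and differ at $\lambda$, so
$\lambda-h<(\sigma+2)t$. Hence at most $\sigma+2$ elements $c\in H$ satisfy
$c\le\lambda$. If $c>\lambda$, then $w$ agrees with $y_h=y_c$ on
$[h,2h)\cup[c,c+\lambda)=[h,c+\lambda)$, while
$$w[c+\lambda]=\tau_c(w[\lambda])\ne\tau_c(y[\lambda])=y_h[c+\lambda].$$
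So $c+\lambda$ is the first position after $h$ at which $w$ and $y_h$ differ.
This holds for at most one $c$.
\qed\end{proof}

The next proof iterates an observation of Fraenkel and Simpson~\cite{FS}: a short
prefix of a square reappears in its second half.

\begin{lemma}\label{l:irregular}
The word $w$ has at most $(\sigma+3)M(\log_2S+3)\,n$ different irregular p-square
factors.
\end{lemma}

\begin{proof}
For a factor $x$, let $f(x)$ be the weight of its $\approx$-class. At most
$\min(f(x),S)$ different factors match $x$. It therefore suffices to bound the
sum of $\min(1,S/f(x))$ over all occurrences of irregular p-squares $x$.

Fix a position, and let $x_0,x_1,\dots$ be the irregular p-squares starting
there, from the longest to the shortest. Put $B=(\sigma+3)M$. By
Lemma~\ref{l:local} we have $|x_{j+B}|\le|x_j|/2$, so each half of $x_j$ contains
a factor matching $x_{j+B}$. By induction, $x_0$ contains $2^{\lfloor j/B\rfloor}$
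disjoint occurrences of words matching $x_j$. The position thus contributes at
most
$$B\sum_{i\ge0}\min(1,2^{-i}S)\le B(\log_2S+3).\quad\qed$$
\end{proof}

\begin{theorem}[Upper Bound]\label{th:upper}
For all $n\ge1$, $\sigma\ge2$ and all integers $M\ge\sigma+4$,
$$\frac{P(n,\sigma)}n\le\frac g2+
\left(\frac g4+1\right)\left(1+\frac{\ln S}{\ln M}\right)
+(\sigma+3)M(\log_2S+3).$$
In particular, $P(n,\sigma)\le(\frac14+o(1))(\Lambda+3)\,gn$.
\end{theorem}

\begin{proof}
The first inequality combines Lemmas~\ref{l:closed}, \ref{l:open}, \ref{l:sum}
and~\ref{l:irregular}. For the second, take $M=\lfloor g/\sigma^3\rfloor$. By
\eqref{eq:landau} this choice is allowed for large $\sigma$, and
$\ln M=(1-o(1))\ln g$. Since $\log_2S\le\sigma\log_2\sigma$, the last term is
$o(g)$.
\qed\end{proof}

\section{Lower bound for $P(n,\sigma)$}

A run that is $g$ periods long contains about $g/4$ occurrences of p-squares per
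position. We nest $k$ levels of such runs, and choose the renamings so that almost
all of these occurrences are different words.

Let $\pi_1,\dots,\pi_k$ be permutations of $\Sigma$ of order $g$. Let $X_0$ be a
word of length $m\ge\sigma$ that contains every letter and has no two equal
adjacent letters. For $1\le i\le k$, let $Y_i$ be $X_{i-1}$ followed by two more
copies of its last letter, and put
$$X_i=Y_i\;\pi_i(Y_i)\;\pi_i^2(Y_i)\cdots\pi_i^{g-1}(Y_i).$$
We call these $g$ factors the \emph{blocks} of $X_i$. For instance, for
$\sigma=3$, $X_0=\mathtt{abc}$ and $\pi_1=(\mathtt a\,\mathtt b\,\mathtt c)$ we get
$$X_1=\mathtt{abccc\,bcaaa\,cabbb}.$$

\begin{lemma}\label{l:len}
We have $g^im\le|X_i|\le g^i(m+4)$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
From $|X_i|=g(|X_{i-1}|+2)$ we get $|X_i|=g^im+2(g+\dots+g^i)$, and $g\ge2$.
\qed\end{proof}

We identify $\mathbb Z_g$ with $\{0,\dots,g-1\}$. For $a\in\mathbb Z_g^k$, put
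$\Pi(a)=\pi_k^{a_k}\cdots\pi_1^{a_1}$. The vector $a$ is \emph{ambiguous} if
$\Pi(a)=\Pi(b)$ for some $b\ne a$.

\begin{lemma}\label{l:count}
If at most $\eta g^k$ vectors are ambiguous, then
$$P(X_k)\ge k\,g^km\left(\frac g4-2-\frac{\eta g}2\right).$$
\end{lemma}

\begin{proof}
We may assume that the last factor is positive. Call a maximal interval of equal
letters a \emph{plateau}. By induction, the first plateau of $Y_i$ has length
$1$, its last plateau has length $2i+1$, and all its other plateaus have length
at most $2i$. Indeed, the last plateau of a block of $X_i$ gains at most one
letter from the next block, so every plateau of $X_i$ has length at most $2i+2$.

Fix $i\in\{1,\dots,k\}$ and let $t=|Y_i|$. Call $(a_i,\dots,a_k)$ \emph{good} if
no other such tuple gives the same product $\pi_k^{a_k}\cdots\pi_i^{a_i}$. All
extensions to $\mathbb Z_g^k$ of a tuple that is not good are ambiguous. Hence
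the proportion of such tuples is at most $\eta$.

For a good tuple, let $\tau=\pi_k^{a_k}\cdots\pi_{i+1}^{a_{i+1}}$. Then
$\tau(X_i)$ is a factor of $X_k$ with p-period $t$. So the words
$$x=\tau(X_i)[\,a_it+c,\ a_it+c+2jt\,),\qquad
0\le c<t,\quad 2\le j\le\frac{g-1-a_i}2,$$
are p-square factors of $X_k$.

The word $x$ determines all its parameters. It contains at least three whole
blocks, so its longest plateau has length $2i+1$ or $2i+2$. This gives $i$, and
then $|x|$ gives $j$. A plateau of length at least $2i+1$ that is not a prefix of
$x$ starts exactly $2i+1$ letters before the end of a block. This gives the block
boundaries, and hence $c$. The block following the one in which $x$ starts is
$\tau\pi_i^{a_i+1}(Y_i)$. Since $Y_i$ contains every letter, this block gives
$\tau\pi_i^{a_i}$, and hence the good tuple.

The number of choices of $j$ lies between $(g-a_i-4)/2$ and $g/2$, so its average
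over all tuples is at least $g/4-2$. Thus level $i$ gives at least
$g^{k-i+1}t\,(g/4-2-\eta g/2)$ words. Finally, $g^{k-i+1}t\ge g^km$ by
Lemma~\ref{l:len}.
\qed\end{proof}

There are only $\sigma!$ possible products, so few vectors can be ambiguous only
if $g^k$ is at most about $\sigma!$. The next lemma shows that this limit is
attained on the logarithmic scale.

\begin{lemma}\label{l:random}
Fix $0<\varepsilon<1/10$. For every $k\ge1$ with
$g^k\le\sigma^{(1-4\varepsilon)\sigma}$ there are permutations
$\pi_1,\dots,\pi_k$ of order $g$ for which the proportion of ambiguous vectors is
$o(1)$, uniformly in $k$.
\end{lemma}

\begin{proof}
Throughout the proof $\sigma$ is large in terms of $\varepsilon$. By
\eqref{eq:landau} we have $k=O(\sqrt{\sigma\ln\sigma})$. The \emph{support} of a
permutation is the set of letters that it moves.

\smallskip\noindent\emph{The cycle type.}
Take a permutation $\pi$ of order $g$ whose non-trivial cycle lengths $q$ are the
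maximal prime powers dividing $g$, each occurring once. It exists because a
product of integers greater than $1$ is at least their sum. The lengths are
different, so there are at most $\sqrt{2\sigma}$ of them. By the prime number
theorem, some two primes in $[\sigma^{0.6},2\sigma^{0.6}]$ do not divide $g$.
Replacing a cycle longer than $4\sigma^{0.6}$ by two cycles of these prime
lengths would increase the order. Hence $q\le4\sigma^{0.6}$ for every $q$.

In a power of $\pi$, a cycle whose length $q$ is a power of the prime $p$ either
becomes trivial or splits into at most $q/p$ non-trivial cycles. So a power of
$\pi$ has at most $4\sigma^{0.6}\sum_{p\le\sigma}1/p\le\sigma^{2/3}$ non-trivial
cycles. Suppose that it has $n_c$ cycles of length $c\ge2$ and moves $s$ letters.
The number of permutations with this cycle type and a prescribed support is
\begin{equation}\label{eq:class}
\frac{s!}{\prod_c c^{n_c}n_c!}\ge\frac{s!}Z,\qquad
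\text{where }Z=\sigma^{\sigma^{2/3}}.
\end{equation}

\smallskip\noindent\emph{Reduction to one product.}
Let $\pi_1,\dots,\pi_k$ be independent uniformly random conjugates of $\pi$. We
claim that $\Pi(a)\Pi(b)^{-1}$ has the same distribution as $\Pi(a-b)$. Write it
as $\pi_k^{a_k}\gamma\pi_k^{-b_k}$, where $\gamma$ is the corresponding
expression for $k-1$. This permutation is conjugate to $\pi_k^{a_k-b_k}\gamma$.
Both have distributions invariant under conjugation, so they have the same
distribution, and the claim follows by induction. The expected proportion of
ambiguous vectors is therefore at most
\begin{equation}\label{eq:sum}
\sum_{d\in\mathbb Z_g^k\setminus\{0\}}\Pr[\Pi(d)=\id],
\end{equation}
and it suffices to show that this sum is $o(1)$.

For a fixed $d$, call the non-trivial factors $\pi_i^{d_i}$ the \emph{steps}.
They are independent, and each is uniform on a conjugacy class. Such
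distributions commute under convolution, so we may reorder the steps. Let $T(d)$
be the sum of the sizes of their supports. By the Chinese remainder theorem,
\begin{equation}\label{eq:gf}
\sum_{d\in\mathbb Z_g^k}z^{T(d)}=\prod_q\bigl(1+(q-1)z^q\bigr)^k.
\end{equation}
Put $T_1=\sigma/(4\ln\sigma)$ and $T_2=\sigma^{3/2-\varepsilon}$. We split
\eqref{eq:sum} into three parts.

\smallskip\noindent\emph{Case 1: $T(d)\le T_1$.}
Consider any independent permutations, each uniform on a conjugacy class, whose
supports have total size $T\le\sigma$. If their product is the identity, then no
letter lies in exactly one support. The union of the supports then has size at
most $T/2$. Draw the elements of the supports one at a time. Each of the $T$
draws repeats an earlier letter with conditional probability at most $T/\sigma$,
and at least $T/2$ of them must do so. Thus the product is the identity with
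probability at most
\begin{equation}\label{eq:small}
2^T(T/\sigma)^{T/2}=(4T/\sigma)^{T/2}.
\end{equation}

For $0<z\le1/2$ we have $\sum_{q\ge2}(q-1)z^q\le4z^2$. So by \eqref{eq:gf}, at
most $z^{-T}e^{4kz^2}$ vectors have $T(d)=T$. For $2\le T\le T_1$, take
$z^2=T\ln\sigma/\sigma$. These vectors then contribute at most
$$\left(\frac2{\sqrt{\ln\sigma}}\,e^{4k\ln\sigma/\sigma}\right)^T$$
to \eqref{eq:sum}. The sum over $T\ge2$ is $o(1)$.

\smallskip\noindent\emph{Case 2: $T_1<T(d)\le T_2$.}
We first show that $\Pr[\Pi(d)=\id]\le2^{-T_1/8}$. If some step moves
$s\ge T_1/4$ letters, condition on the other steps. By \eqref{eq:class} the
probability is at most $Z/s!\le2^{-T_1/8}$.

Otherwise, choose steps with total support size $T'\in[T_1/4,T_1/2]$. Let $\rho$
be their product and let $\rho'$ be an independent copy of $\rho$. For every
permutation $\tau$, the bound \eqref{eq:small} gives
$$\Pr[\rho=\tau]^2\le\Pr[\rho^{-1}\rho'=\id]\le(8T'/\sigma)^{T'}\le2^{-T_1/4}.$$
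Conditioning on the other steps again proves the claim.

To count the vectors, use \eqref{eq:gf} with $z=e^{-1/u}$, where
$u=\sigma^{(1-\varepsilon)/2}$. We treat the lengths $q\le2u\ln\sigma$ and
$q>2u\ln\sigma$ separately. The logarithm of the number of vectors with
$T(d)\le T_2$ is at most
\begin{align*}
\frac{T_2}u+k\sum_q\ln(1+qe^{-q/u})
&\le\sigma^{1-\varepsilon/2}+k\bigl(2u\ln\sigma\ln(1+\sigma)+1\bigr)\\
&=O(\sigma^{1-\varepsilon/2}\ln^3\sigma)=o(T_1).
\end{align*}
So this case also contributes $o(1)$.

\smallskip\noindent\emph{Case 3: $T(d)>T_2$.}
The steps that move fewer than $\sigma^{1-2\varepsilon}$ letters have total
support size at most $k\sigma^{1-2\varepsilon}=o(T_2)$. Hence we can choose steps
$\rho_1,\dots,\rho_r$, with $r\le\sigma^{3\varepsilon}+1$, whose supports $A_i$
have sizes $s_i\ge\sigma^{1-2\varepsilon}$ with
$\sum_is_i\ge\sigma^{1+\varepsilon}$. A fixed set of at least $\varepsilon\sigma$
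letters is disjoint from $A_i$ with probability at most $(1-\varepsilon)^{s_i}$.
So $|\bigcup_iA_i|\ge(1-\varepsilon)\sigma$, except with probability at most
$2^\sigma(1-\varepsilon)^{\sigma^{1+\varepsilon}}$.

Condition on supports with such a large union, and on the product $\tau$ of the
other steps. Let $B_i=A_i\setminus\bigcup_{j>i}A_j$ and $m_i=|B_i|$, so that
$\sum_im_i\ge(1-\varepsilon)\sigma$. If $\rho_r\cdots\rho_1\tau=\id$, then
$$\rho_i^{-1}(x)=\rho_{i-1}\cdots\rho_1\tau(x)\qquad\text{for all }x\in B_i,$$
because the later steps fix $x$. Given $\rho_1,\dots,\rho_{i-1}$, this prescribes
$m_i$ values of $\rho_i^{-1}$. By \eqref{eq:class}, it has conditional
probability at most $Z(s_i-m_i)!/s_i!\le Z(s_i/e)^{-m_i}$. Since
$3\varepsilon+2/3<1$, we have $Z^r=\sigma^{o(\sigma)}$. Therefore
$$\Pr[\Pi(d)=\id]\le2^\sigma(1-\varepsilon)^{\sigma^{1+\varepsilon}}
+Z^r\left(\frac{\sigma^{1-2\varepsilon}}e\right)^{-(1-\varepsilon)\sigma}
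\le\sigma^{-(1-3\varepsilon)\sigma}.$$
There are at most $\sigma^{(1-4\varepsilon)\sigma}$ vectors, so the last case
contributes $o(1)$ as well.
\qed\end{proof}

\begin{theorem}[Lower Bound]\label{th:lower}
Fix $0<\varepsilon<1/10$. For $n\ge(\sigma+5)g$ we have
$$P(n,\sigma)\ge\left(\tfrac14-o(1)\right)
\max\bigl(1,(1-4\varepsilon)(\Lambda-2)\bigr)\,gn.$$
\end{theorem}

\begin{proof}
Let $\sigma$ be large, and let $k$ be the largest integer with
$$g^k\le\min\left(\frac n{\sigma+5},\ \sigma^{(1-4\varepsilon)\sigma}\right).$$
Then $k\ge1$. By \eqref{eq:landau} we have $\ln(\sigma+5)=o(\ln g)$, so
$$k\ge(1-4\varepsilon)\Lambda-1-o(1)\ge(1-4\varepsilon)(\Lambda-2).$$
Build $X_k$ from the permutations of Lemma~\ref{l:random}, with
$m=\lfloor n/g^k\rfloor-4\ge\sigma$. By Lemma~\ref{l:len} we have $|X_k|\le n$,
and we append arbitrary letters to reach length $n$. Since
$g^km\ge n-5g^k=(1-o(1))n$, Lemma~\ref{l:count} gives at least
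$(\frac14-o(1))\,kgn$ different p-squares.
\qed\end{proof}

\paragraph{\bf Note.}
One level of the construction already rules out every bound of the form
$\sigma^{O(1)}n$. It needs no randomness, because for $k=1$ no vector is
ambiguous. The further levels supply the factor $\sqrt{\sigma\ln\sigma}$.

\begin{proof}[of Theorem~\ref{th:main2}]
The upper bound is Theorem~\ref{th:upper}. For $n\ge(\sigma+5)g$ the lower bound
follows from Theorem~\ref{th:lower}, since $\varepsilon$ is arbitrary. For
smaller $n$ and large $\sigma$ we have $\Lambda<2$, and there is nothing to prove.

Now let $n\ge(\sigma+5)g$, so that $\Lambda\ge1$. For $\sigma$ above an absolute
constant, the same two theorems give $P(n,\sigma)=\Theta(\Lambda gn)$. For the
remaining $\sigma$ we have $\Lambda g=\Theta(1)$. In that case
Theorem~\ref{th:upper} with $M=\sigma+4$ gives $P(n,\sigma)=O(n)$, and the word
$\mathtt a^n$ has $\lfloor n/2\rfloor$ different squares.
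\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
For $n\ge\sigma!$, Stirling's formula and \eqref{eq:landau} give
$\Lambda=(1+o(1))\sqrt{\sigma\ln\sigma}$. Now apply Theorem~\ref{th:main2}.
\qed\end{proof}

\end{document}
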